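\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\title{Sharp Limits of Basis Adjustment for Spatial Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding spatial basis functions to a regression changes the confounding bias, and Zaccardi, Valentini, Ippoliti and Schmidt gave an exact formula for the change. We evaluate that formula. When the exposure and the confounder have the same Mat\'ern smoothness $\nu$, every sufficiently rich adjustment leaves the same bias, $\delta(\sigma_w/\sigma_x)(\phi_x/\phi_w)^\nu$, where $\delta$ is the correlation parameter and $\phi_x,\phi_w$ are the ranges. The relative error is $O(\log r/r)$, where $r$ is the effective rank of the residual exposure. This holds for every sample size, set of sites and basis, and the order is optimal among linear adjustments. For $k$ principal splines and a general sampling density, we obtain the exact asymptotic bias for unequal smoothness and the exact $1/k$ correction for equal smoothness. In the latter case, once $k$ is large, enlarging the basis reduces the bias if and only if $\phi_x<\phi_w$. A counterexample shows that this rule can fail in both directions in finite samples. Finally, every estimator that is consistent without confounding has the same limiting bias.
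\end{abstract}

\section{Introduction}

When an outcome is regressed on a spatially varying exposure, omitted variables with their own spatial structure distort the estimated effect. This is known as spatial confounding \citep{clayton}. A common remedy is to add spatial basis functions to the regression \citep{paciorek,keller}. The practical questions are whether this lowers the bias, and by how much.

One line of work gives exact expressions for the bias and explores them numerically \citep{paciorek,page,dupont,narcisi}. In this line, \citet{zaccardi} proved for any basis that $\Delta_{adj}=\Delta_{OLS}+d_x$, where $\Delta_{adj}$ and $\Delta_{OLS}$ are the adjusted and unadjusted biases and $d_x$ is an explicit matrix expression. Their experiments with exponential correlations and principal splines suggest that adjustment helps only when the exposure has a shorter range than the confounder. They also suggest that further bases have a diminishing effect. The identity alone gives neither the sign nor the size of $d_x$.

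A second line is asymptotic. \citet{guan} describe the bias frequency by frequency. Consistent estimation is possible when the exposure has non-spatial variation \citep{gilbert}, or when confounding is negligible at fine scales and the exposure is rough enough \citep{datta,engh}. These conditions fail in the model of \citet{zaccardi}, where confounding persists at all scales. The closest work is that of \citet{huang}, who shows that suitable generalized least squares (GLS) estimators converge to the association at the finest scale, and who derives minimax rates. In that theory the covariances and the linear estimators are functions of a single operator, so that they commute, and the limits are taken for eigenbasis observations or on regular graphs. For point observations at irregular sites, the two correlation matrices and the spline projection do not commute. To our knowledge, no rate or limit for $d_x$ was available there.

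We treat this case directly. Theorem~\ref{th:any} identifies the bias that survives adjustment, with a finite-sample error bound of optimal order and no condition on the arrangement of the sites. Theorem~\ref{th:spline} gives the exact dependence of the bias on the number of principal splines. It implies that the range rule suggested by the experiments is correct for large bases, while Proposition~\ref{pr:counter} shows that it is false as a finite-sample statement. Theorem~\ref{th:all} extends the limit to nonlinear and data-driven estimators.

Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:any} deals with arbitrary bases, Section~\ref{sec:spline} with principal splines, and Section~\ref{sec:all} with general estimators. Section~\ref{sec:disc} is a discussion. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

At distinct sites $s_1,\dots,s_n$ in $\cS=[0,1]^2$, consider the model
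\[
Y=\beta_0\mathbf 1+\beta_xX+W+\epsilon,\qquad \epsilon\sim N(0,\sigma_\epsilon^2I),
\]
where $X$ is the exposure, $W$ is unobserved, and $\epsilon$ is independent of both. As in \citet{zaccardi}, $(X,W)$ is centred Gaussian with
\[
\Var X=\sigma_x^2R_x,\qquad \Var W=\sigma_w^2R_w,\qquad \operatorname{Cov}(X,W)=\delta\sigma_x\sigma_wL_xL_w',
\]
where $L_xL_x'=R_x$, $L_wL_w'=R_w$ and $0<|\delta|<1$. Either both factors are Cholesky factors, for any common ordering of the sites, or both are symmetric square roots. Writing $X=\sigma_xL_xz$ with $z\sim N(0,I)$, we have
\[
\E[W\mid X]=\delta\sigma_wL_wz,\qquad \Var[W\mid X]=(1-\delta^2)\sigma_w^2R_w .
\]
The matrices $R_x$ and $R_w$ have Mat\'ern entries
\[
R_{il}=\frac{c}{\pi}\int_{\R^2}\frac{e^{\mathrm i\zeta\cdot(s_i-s_l)}}{(\phi^{-2}+|\zeta|^2)^{\nu+1}}\,d\zeta,\qquad c=\nu\phi^{-2\nu},
\]
with parameters $(\nu_x,\phi_x,c_x)$ and $(\nu_w,\phi_w,c_w)$. The case studied by \citet{zaccardi} is $\nu_x=\nu_w=1/2$, for which $R_{il}=\exp(-|s_i-s_l|/\phi)$.

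A \emph{linear adjustment} is an estimator $X'QY/X'QX$, where $Q$ is a non-random positive semidefinite matrix that annihilates the intercept, if the model has one. Its bias given $X$ is
\begin{equation}\label{eq:bias}
\Delta_Q=\delta\frac{\sigma_w}{\sigma_x}\,\frac{z'L_x'QL_wz}{z'L_x'QL_xz}.
\end{equation}
For a basis matrix $B$, taking $Q$ to be the projection orthogonal to $[\mathbf 1\ B]$ gives $\Delta_{adj}$. An empty $B$ gives $\Delta_{OLS}$. Penalized splines with a fixed penalty and GLS with a fixed working covariance are also linear adjustments. Probability statements about $\Delta_Q$ refer to the law of $X$.

Two quantities appear throughout:
\[
\Delta_*=\delta\frac{\sigma_w}{\sigma_x}\Bigl(\frac{c_w}{c_x}\Bigr)^{1/2},\qquad
r_Q=\frac{\tr(QR_x)}{\lambda_{\max}(QR_x)} .
\]
If $\nu_x=\nu_w=\nu$, then $\Delta_*=\delta(\sigma_w/\sigma_x)(\phi_x/\phi_w)^\nu$, which is the value suggested at infinite frequency by the spectral description of \citet{guan}. The \emph{effective rank} $r_Q$ counts the directions in which the exposure still varies after adjustment.

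\section{Bias under an Arbitrary Adjustment}\label{sec:any}

\begin{theorem}\label{th:any}
Let $\nu_x=\nu_w=\nu$. There is a constant $C=C(\nu,\phi_x,\phi_w)$ such that, for every $n$, every set of sites in $\cS$ and every $Q$ with $r_Q\ge5$,
\[
\E|\Delta_Q-\Delta_*|\le C\,|\Delta_*|\,\frac{\log r_Q}{r_Q}.
\]
If $\phi_x\ne\phi_w$, this order is attained. There is $c_0>0$ such that, for every large integer $j$, some design and some $Q$ with $Q\mathbf 1=0$ and $r_Q=j$ satisfy $|\E\Delta_Q-\Delta_*|\ge c_0|\Delta_*|(\log j)/j$.
\end{theorem}

The proof is in Appendix~\ref{app:any}.

\begin{remark}
For any basis, the term in the identity of \citet{zaccardi} is therefore
\[
d_x=\Delta_*-\Delta_{OLS}+O_p(\log r_Q/r_Q).
\]
The type of basis, the design and the factorization affect only the speed at which $\Delta_{adj}$ approaches $\Delta_*$. In particular, enriching the basis cannot drive the bias to zero. For exponential correlations with $(\phi_x,\phi_w)=(0.05,0.5)$ the limit is about $0.32\,\delta\sigma_w/\sigma_x$. With the ranges exchanged it is about $3.16\,\delta\sigma_w/\sigma_x$.
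\end{remark}

\begin{remark}
GLS with an intercept and working covariance $R_x$ has $r_Q=n-1$. Its bias is thus within $O_p(\log n/n)$ of $\Delta_*$, however clustered the sites are.
\end{remark}

\section{Bias Reduction with Principal Splines}\label{sec:spline}

\subsection{Dependence on the number of bases}

Fix an integer $m\ge2$ and let $|u|_m^2=\sum_{i=0}^m\binom mi\int_{\R^2}|\partial_1^i\partial_2^{m-i}u|^2$. Define the matrix $M$ by
\[
v'Mv=\min\{|u|_m^2:\ u(s_i)=v_i,\ i=1,\dots,n\}.
\]
Its null space consists of the polynomials of degree below $m$. The \emph{principal splines} are its eigenvectors, in increasing order of eigenvalue. For $m=2$ they are the bases that \citet{zaccardi} construct from the type-1 null space; they are also known as the Demmler--Reinsch basis \citep{bach}. Let $Q_k$ be the projection orthogonal to the first $k+1$ of them, the intercept included, and write $\Delta_k=\Delta_{Q_k}$.

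Let $\mu_n$ be the empirical measure of the sites, and let $p$ be a continuous positive density on $\cS$. We assume the following.

\medskip\noindent\textbf{(D)} As $n\to\infty$, $k\to\infty$, and $\cS$ can be partitioned into congruent squares $\mathcal C$ of side $h=o(k^{-1/2})$ such that $\max_{\mathcal C}|\mu_n(\mathcal C)/\int_{\mathcal C}p-1|\to0$.

\medskip\noindent
This holds for regular grids when $k=o(n)$. By Chernoff's bound, it holds almost surely for sites drawn independently from $p$ when $k\log n=o(n)$. Define
\[
\rho(s)=\frac{4\pi\,p(s)^{1/m}}{\int_\cS p^{1/m}},\qquad
J(\gamma)=\frac1{4\pi\gamma}\int_\cS p\,\rho^{-\gamma}.
\]
The proof shows that, near $s$, the basis removes the frequencies below $\{k\rho(s)\}^{1/2}$.

\begin{theorem}\label{th:spline}
Assume \textup{(D)} and take symmetric square roots.

\textup{(a)} If $\nu_x,\nu_w<m$ and $\bar\nu=(\nu_x+\nu_w)/2$, then
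\[
\Delta_k=\Delta_*\,\frac{J(\bar\nu)}{J(\nu_x)}\,k^{(\nu_x-\nu_w)/2}\,\{1+o_p(1)\}.
\]

\textup{(b)} If $\nu_x=\nu_w=\nu<m-1$, then
\[
\Delta_k=\Delta_*\Bigl\{1+\frac{(\nu+1)J(\nu+1)}{2J(\nu)}\cdot\frac{\phi_x^{-2}-\phi_w^{-2}}{k}+o_p(k^{-1})\Bigr\}.
\]
\end{theorem}

The proof occupies Appendices~\ref{app:waves} and~\ref{app:spline}. With exponential correlations, thin-plate splines ($m=2$) and uniform sampling, part (b) reads
\[
\Delta_{adj}=\delta\frac{\sigma_w}{\sigma_x}\sqrt{\frac{\phi_x}{\phi_w}}\,\Bigl\{1+\frac{\phi_x^{-2}-\phi_w^{-2}}{16\pi k}+o_p(k^{-1})\Bigr\}.
\]
This quantifies the diminishing effect of further bases. Comparing the expansions at two values of $k$ gives the following rule.

\begin{corollary}\label{co:rule}
In the setting of Theorem~\ref{th:spline}, let $k$ and $k'$ both satisfy \textup{(D)}, with $\liminf k'/k>1$.
\begin{itemize}
\item In case \textup{(a)} with $\nu_x<\nu_w$, and in case \textup{(b)} with $\phi_x<\phi_w$, we have $\Pr(|\Delta_{k'}|<|\Delta_k|)\to1$.
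\item In case \textup{(a)} with $\nu_x>\nu_w$, and in case \textup{(b)} with $\phi_x>\phi_w$, we have $\Pr(|\Delta_{k'}|>|\Delta_k|)\to1$.
\end{itemize}
\end{corollary}

Thus smoothness decides first, and the ranges decide only when the smoothness is equal. If the ranges are also equal, then $\Delta_k=\Delta_*$ for every $k$.

\subsection{The role of the ranges in finite samples}

One might hope that, for every design and every $k$, adjustment improves on the unadjusted estimator exactly when $\phi_x<\phi_w$. This is false in both directions.

\begin{proposition}\label{pr:counter}
Take exponential correlations with any ranges, and symmetric square roots. Let $B$ consist of the two coordinates, so that $m=k=2$. For every $\varepsilon>0$ there is a finite set of distinct sites in $\R^2$ such that
\[
\Pr\bigl\{\,|\Delta_{adj}/\Delta_{OLS}-(\phi_w/\phi_x)^{1/2}|<\varepsilon\bigr\}>1-\varepsilon .
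\]
\end{proposition}

For these designs, adjustment amplifies the bias when $\phi_x<\phi_w$ and reduces it when $\phi_x>\phi_w$. Rescaling places the sites in $\cS$ without changing the ratio of the ranges. What does hold in finite samples is a comparison of the mean bias with its limit.

\begin{proposition}\label{pr:mean}
Let $\nu_x=\nu_w$, and let $Q$ have rank at least two. For every design:

\textup{(a)} if $\phi_x>\phi_w$, then $|\E\Delta_Q|<|\Delta_*|$;

\textup{(b)} if $\phi_x<\phi_w$, the roots are symmetric and $QR_x=R_xQ$, then $|\E\Delta_Q|>|\Delta_*|$.
\end{proposition}

By (a), when the exposure has the longer range, the limit of adjustment is always worse than the mean unadjusted bias. Part (b) gives the converse for regression without an intercept, and for designs on which $\mathbf 1$ is an eigenvector of $R_x$. Both propositions are proved in Appendix~\ref{app:finite}.

\section{Regularized and Data-Driven Estimators}\label{sec:all}

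Spike-and-slab priors, information criteria and estimated penalties let the adjustment depend on the data, so they fall outside \eqref{eq:bias}. They can be handled by comparing distributions. Let $P_n$ be the law of $(X,Y)$. Let $P_n^0$ be the unconfounded law obtained by replacing $(\beta_x,\delta,\sigma_w^2)$ with $(\beta_x+\Delta_*,\,0,\,(1-\delta^2)\sigma_w^2)$.

\begin{theorem}\label{th:all}
Let $\nu_x=\nu_w=\nu$. For every set of sites in $\cS$ and every $\sigma_\epsilon\ge0$, the Kullback--Leibler divergences satisfy
\[
\mathrm{KL}(P_n\|P_n^0)=\mathrm{KL}(P_n^0\|P_n)\le C(\nu,\phi_x,\phi_w)\,\frac{\delta^2}{1-\delta^2}.
\]
Consequently, for any estimator $\widehat\beta_n$ and any $a_n>0$, the error $\widehat\beta_n-\beta_x-\Delta_*$ is $O_p(a_n)$ under $P_n$ if and only if it is $O_p(a_n)$ under $P_n^0$. The same holds with $o_p$ in place of $O_p$.
\end{theorem}

The proof is in Appendix~\ref{app:any}. An estimator that is consistent without confounding therefore converges to $\beta_x+\Delta_*$ under confounding, at the same rate. This is so even if the ranges are known. The result is a point-data counterpart of the non-identification found by \citet{huang} when confounding persists at fine scales. Here $P_n^0$ has no confounding at any scale, and the two laws are contiguous although in general unequal.

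\begin{remark}\label{re:rate}
Such estimators exist. Under (D), with $\nu_x=\nu_w=\nu<m-1$, we show in Appendix~\ref{app:spline} that $r_{Q_k}\ge c_0k$ and that the spline-adjusted estimator has conditional variance $O_p(k^{-1}+k^\nu/n)$. For exponential correlations and $k\asymp n^{2/3}$, it equals $\beta_x+\Delta_*+O_p(n^{-1/3})$ under either factorization.
\end{remark}

\section{Discussion}\label{sec:disc}

When exposure and confounder are equally smooth, the bias left by a rich adjustment is a property of the two fields. It depends only on $\delta$ and on the ratio of $\sigma_w^2\phi_w^{-2\nu}$ to $\sigma_x^2\phi_x^{-2\nu}$. An estimate that stabilizes as bases are added should therefore not be read as evidence that confounding has been removed. Theorem~\ref{th:all} also bears on the resistance to bias amplification that \citet{zaccardi} report for non-local priors. If such a procedure is consistent without confounding, this advantage must disappear as the sites become dense. We have not established whether their procedure is consistent in that case.

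Two further questions remain open. Theorem~\ref{th:spline} does not cover Cholesky factors or $k$ proportional to $n$; for equal smoothness these cases fall under Theorem~\ref{th:any}, which gives no exact constant. We also do not know whether Proposition~\ref{pr:mean}(b) holds for the unadjusted estimator with an intercept on every design, when the correlations are exponential.

\appendix

\section{Derivation of the Bounds for Arbitrary Designs}\label{app:any}

We identify a function with its values at the sites and put $\ip uv=n^{-1}\sum_iu_i\bar v_i$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\lambda_j$ the $j$th largest eigenvalue. The positive constants $C$ and $c_0$ may change from line to line and do not depend on $n$. We often use $\Var(z'Uz)\le2\|U\|_F^2$, valid for any real square matrix $U$.

For either Mat\'ern model put $\alpha=\nu+1$, $f(\zeta)=(\phi^{-2}+|\zeta|^2)^{-\alpha}$ and $K=R/(4\pi nc)$. The definition of $R$ and minimum-norm interpolation \citep{wahba} give
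\begin{equation}\label{eq:K}
\ip{Kv}v=\int|\ip v{e^{\mathrm i\zeta\cdot s}}|^2f(\zeta)\frac{d\zeta}{(2\pi)^2},\qquad
\ip{K^{-1}v}v=\min_{u(s_i)=v_i}\int\frac{|\hat u(\zeta)|^2}{f(\zeta)}\frac{d\zeta}{(2\pi)^2}.
\end{equation}
In particular, $\|K^{-1/2}u\|_n\le C\|u\|_{H^\alpha(\cS)}$ for every design.

In the rest of this appendix $\nu_x=\nu_w$. Put
\[
T=(c_x/c_w)^{1/2}L_x^{-1}L_w,\qquad N=T-I,\qquad H=TT'-I,\qquad S=L_x'QL_x .
\]
Then $r_Q=\tr S/\|S\|$ and $H=N+N'+NN'$, so that
\begin{equation}\label{eq:ratio}
\frac{\Delta_Q}{\Delta_*}=1+\frac{z'SNz}{z'Sz},\qquad 2\tr(SN)=\tr(SH)-\tr(SNN').
\end{equation}
If $\phi_x=\phi_w$, then $T=I$ and all terms involving $N$ vanish. We therefore assume $\phi_x\ne\phi_w$.

The next lemma is a quantitative form of the equivalence of Mat\'ern measures \citep{zhang}. Part (iii) uses the argument behind the transport inequality of \citet{talagrand}.

\begin{lemma}\label{le:T}
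With constants independent of the design:

\textup{(i)} The eigenvalues of $TT'$ lie in $[1/C,C]$. The matrix $H$ is positive definite if $\phi_x<\phi_w$ and negative definite if $\phi_x>\phi_w$.

\textup{(ii)} $\lambda_j(|H|)\le C/j$. For each $j$, $\lambda_j(|H|)\ge c_0/j$ on all sufficiently fine regular grids.

\textup{(iii)} $\|N\|_F\le C$.
\end{lemma}

\begin{proof}
The matrix $TT'$ is orthogonally similar to $K_x^{-1/2}K_wK_x^{-1/2}$. The ratio $f_w/f_x$ is bounded above and away from zero, and $f_w-f_x$ has the sign of $\phi_w-\phi_x$. Hence (i) follows from \eqref{eq:K}.

Let $\mathcal R$ be restriction from $H^{\alpha+1}(\R^2)$ to the sites. Then $F=\mathcal R\mathcal R^*$ is the matrix in \eqref{eq:K} with $f$ replaced by $(1+|\zeta|^2)^{-\alpha-1}$. By the mean value theorem this function is comparable to $|f_w-f_x|$, so
\begin{equation}\label{eq:F}
c_0F\preceq|K_w-K_x|\preceq CF .
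\end{equation}
Thus $\lambda_j(|H|)$ is comparable to the square of the $j$th singular value of $K_x^{-1/2}\mathcal R$. This map factors, through maps of uniformly bounded norm, via the embedding $H^{\alpha+1}(\cS)\to H^\alpha(\cS)$. The $j$th singular value of that embedding is $O(j^{-1/2})$ \citep[Section~3.3]{edmunds}. This proves the upper bound in (ii).

For the lower bound, let $V_j$ be spanned by $j$ disjointly supported translates in $\cS$ of a fixed smooth bump, scaled to width of order $j^{-1/2}$. For $\psi\in V_j$ we have $\|\psi\|_{H^1}\le Cj^{1/2}\|\psi\|_{L^2}$. Since $\gamma\mapsto\|\psi\|_{H^\gamma(\R^2)}$ is log-convex, also $\|\psi\|_{H^{-\alpha}}\le Cj^{1/2}\|\psi\|_{H^{-\alpha-1}}$. As the grid is refined, $\ip{F\psi}\psi$ and $\ip{K_x\psi}\psi$ converge, uniformly on the unit sphere of $V_j$, to limits comparable to $\|\psi\|^2_{H^{-\alpha-1}}$ and $\|\psi\|^2_{H^{-\alpha}}$. The min--max principle completes (ii).

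The matrix $T$ is either triangular with positive diagonal or a product of two positive definite matrices. In both cases its eigenvalues are positive, so $\tr T\ge n+\log\det T$. Therefore
\[
\|N\|_F^2=\tr(TT')-2\tr T+n\le\sum_j\{\lambda_j(H)-\log(1+\lambda_j(H))\}\le C\|H\|_F^2\le C,
\]
where the last two steps use (i) and (ii).
\end{proof}

We also record the mean of the ratio in \eqref{eq:ratio}. If $S$ has rank at least two, then $(z'Sz)^{-1/2}\|z\|$ is integrable. In an eigenbasis of $S$, the off-diagonal terms have mean zero by symmetry. Hence
\begin{equation}\label{eq:mean}
\E\Delta_Q=\Delta_*\tr(GT),
\end{equation}
where $G$ is diagonal in that basis, with entries $\E[\lambda_j(S)z_j^2/z'Sz]$. Thus $G$ is a function of $S$, with $G\succeq0$ and $\tr G=1$. Mean biases of this kind are studied by \citet{narcisi}.

\begin{proof}[Proof of Theorem~\ref{th:any}]
Write $r=r_Q$. By von Neumann's trace inequality and Lemma~\ref{le:T}(ii),
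\[
|\tr(SH)|\le C\sum_j\frac{\lambda_j(S)}j\le C\Bigl(\|S\|\sum_{j\le r}\frac1j+\frac{\tr S}r\Bigr)\le C\|S\|\log r .
\]
By Lemma~\ref{le:T}(iii), $\tr(SNN')\le C\|S\|$ and $\|SN\|_F\le C\|S\|$. Hence \eqref{eq:ratio} gives
\[
\E(z'SNz)^2\le C\|S\|^2\log^2r .
\]
Concavity of the logarithm gives $\prod_j(1+2t\lambda_j(S))\ge(1+2t\|S\|)^r$, so
\[
\E(z'Sz)^{-2}=\int_0^\infty t\prod_j(1+2t\lambda_j(S))^{-1/2}dt\le\frac1{\|S\|^2(r-2)(r-4)}.
\]
The upper bound follows from the Cauchy--Schwarz inequality.

For the lower bound, take a grid on which $\lambda_i(|H|)\ge c_0/i$ for all $i\le j+1$. The span of the top $j+1$ eigenvectors of $|H|$ contains a $j$-dimensional subspace orthogonal to $L_x^{-1}\mathbf 1$. Let $S$ be the projection onto it, and put $Q=(L_x')^{-1}SL_x^{-1}$. Then $Q\mathbf 1=0$, $r_Q=j$, and $G=S/j$ in \eqref{eq:mean}. Moreover,
\[
|\tr(SH)|\ge\sum_{i=2}^{j+1}\lambda_i(|H|)\ge c_0\log j,\qquad \tr(SNN')\le C .
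\]
So $|\E\Delta_Q/\Delta_*-1|=|\tr(SN)|/j\ge c_0(\log j)/j$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The law of $X$ is the same under $P_n$ and $P_n^0$. Given $X$, both laws of $Y$ are Gaussian with covariance $\Sigma\succeq(1-\delta^2)\sigma_w^2R_w$. Their means differ by
\[
g=\delta\sigma_wL_wz-\Delta_*X=\delta\sigma_wL_wT^{-1}Nz .
\]
Both divergences therefore equal
\[
\tfrac12\E[g'\Sigma^{-1}g]\le\frac{\delta^2}{2(1-\delta^2)}\|T^{-1}\|^2\|N\|_F^2,
\]
and Lemma~\ref{le:T} gives the bound. For any event $\mathcal A$, the data-processing inequality yields
\[
P_n(\mathcal A)\log\{1/P_n^0(\mathcal A)\}\le\mathrm{KL}(P_n\|P_n^0)+\log2,
\]
and likewise with the laws exchanged. Apply this to the events $\{|\widehat\beta_n-\beta_x-\Delta_*|>ta_n\}$, $t>0$.
\end{proof}

\section{Action of the Smoothers on Plane Waves}\label{app:waves}

Assume (D), and put $\eta=k^{-1/2}$ and $e_\omega(s)=\exp(\mathrm i\omega\cdot s/\eta)$. We show that the correlation matrices and the spline projection all act on $e_\omega$ approximately as multiplications. The idea comes from the equivalent kernel of \citet{silverman} and the eigenvalue asymptotics of \citet{widom}; see \citet{utreras} for the order of the spline eigenvalues.

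For $\gamma>1$ let $\|v\|_{\gamma,\eta}^2=\|v\|_{L^2(\cS)}^2+\eta^{2\gamma}|v|^2_{H^\gamma(\cS)}$, with the Slobodeckij seminorm for non-integer $\gamma$.

\begin{lemma}\label{le:sample}
Fix $\gamma>1$, $\omega\in\R^2$ and $\psi\in C(\cS)$. Uniformly in $v\in H^\gamma(\cS)$,
\[
\|v\|_n=\|v\|_{L^2(p)}+o(1)\|v\|_{\gamma,\eta},\qquad
\ip{\psi e_\omega}v=\int_\cS\psi e_\omega\bar v\,p+o(1)\|v\|_{\gamma,\eta}.
\]
\end{lemma}

\begin{proof}
Let $t=\min(\gamma,2)$ and let $v_{\mathcal C}$ be the mean of $v$ on a cell. The Sobolev embedding $H^t\subset L^\infty$ and Poincar\'e's inequality, rescaled to the cell, give
\[
h^2\sup_{\mathcal C}|v-v_{\mathcal C}|^2\le C\bigl(h^2|v|^2_{H^1(\mathcal C)}+h^{2t}|v|^2_{H^t(\mathcal C)}\bigr).
\]
Sum over cells and use the interpolation inequality $\eta^j|v|_{H^j(\cS)}\le C\|v\|_{\gamma,\eta}$ for $0\le j\le\gamma$ \citep{adams}. Since $\mu_n(\mathcal C)\le Ch^2$, replacing $v$ by its cell means changes it by $O(h/\eta)\|v\|_{\gamma,\eta}$, both in $\|\cdot\|_n$ and in $L^2(p)$. The oscillation of $\psi e_\omega$ on a cell tends to zero uniformly. For functions that are constant on cells, both claims follow directly from (D).
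\end{proof}

We consider two kinds of energy.
\begin{itemize}
\item For a Mat\'ern model, let $\ell(\omega)=(\eta^2\phi^{-2}+|\omega|^2)^\alpha$ and $\cE(u)=(2\pi)^{-2}\int\ell(\eta\zeta)|\hat u(\zeta)|^2d\zeta$.
\item For the splines, let $\alpha=m$, $\ell(\omega)=|\omega|^{2m}$ and $\cE(u)=\eta^{2m}|u|_m^2$.
\end{itemize}
In both cases define the matrix $A$ and the function $\Lambda$ by
\[
\ip{Av}v=\min\{\cE(u):u(s_i)=v_i\},\qquad \Lambda(s,\omega)=|\omega|^{2\alpha}/p(s).
\]
So $A=\eta^{2\alpha}K^{-1}$ in the first case, and $A=n\eta^{2m}M$ in the second. We mark the spline case by the subscript $0$. With $A^+$ the pseudo-inverse,
\begin{equation}\label{eq:trace}
\frac1k\tr(GA^+)=\int\frac{\ip{Ge_\omega}{e_\omega}}{\ell(\omega)}\frac{d\omega}{(2\pi)^2}.
\end{equation}
In the Mat\'ern case this holds for any matrix $G$, by \eqref{eq:K}. In the spline case it holds for symmetric $G$ vanishing on the null space of $A_0$. Indeed, for real $v$ orthogonal to that space,
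\[
\ip{A_0^+v}v=\sup_u\{2\ip vu-\cE(u)\}=k\int|\ip v{e_\omega}|^2|\omega|^{-2m}\frac{d\omega}{(2\pi)^2}.
\]
We also have
\begin{equation}\label{eq:wave}
\ip{Ae_\omega}{e_\omega}\le C\ell(\omega).
\end{equation}
To see this, take $\chi\in C_c^\infty(\R^2)$ equal to one on $\cS$, and note that $\cE(\chi e_\omega)\le C(\eta+|\omega|)^{2\alpha}$. This settles every case except the spline case with $|\omega|<\eta$. There, use $P+\chi(e_\omega-P)$, where $P$ is the Taylor polynomial of $e_\omega$ of degree $m-1$.

Say that a norm-bounded sequence of matrices $G$ has \emph{symbol} $g(s,\omega)$ if, for almost every $\omega$, the function $g(\cdot,\omega)$ is Riemann integrable and
\[
\|G(\psi e_\omega)-g(\cdot,\omega)\psi e_\omega\|_n\to0\quad\text{for all Riemann integrable }\psi .
\]
Symbols of sums and products are sums and products of symbols. By (D), $\mu_n$ converges weakly to $p(s)\,ds$. Hence $\ip{Ge_\omega}{e_\omega}\to\int_\cS g(\cdot,\omega)p$, and it suffices to check the definition on a set of continuous $\psi$ that is dense in $L^2(\cS)$.

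\begin{lemma}\label{le:symbol}
If $g$ is bounded and continuous on $[0,\infty]$ apart from finitely many jumps in $(0,\infty)$, then $g(A)$ has symbol $g(\Lambda)$.
\end{lemma}

\begin{proof}
We start with $g(t)=(1+t)^{-1}$. Fix $\omega\ne0$ and a smooth $\varphi$ supported in the interior of $\cS$. Put $u=\varphi e_\omega$ and $y=(1+\Lambda)u$. Let $u+v$ minimize $\|y-\cdot\|_n^2+\cE(\cdot)$, so that $u+v=(I+A)^{-1}y$ at the sites. The normal equation in the direction $v$ is
\begin{equation}\label{eq:normal}
\|v\|_n^2+\cE(v)=\ip{\Lambda u}v-\cE(u,v).
\end{equation}
We claim that both terms on the right equal $|\omega|^{2\alpha}\int u\bar v+o(1)\|v\|_{\alpha,\eta}+o(1)\cE(v)^{1/2}$. For the first term this is Lemma~\ref{le:sample}.

For the second term in the spline case, integrate by parts. The function $\eta^{2m}(-\nabla^2)^mu-|\omega|^{2m}u$ is supported in $\cS$ and is uniformly $O(\eta)$, which proves the claim. In the Mat\'ern case, the Cauchy--Schwarz inequality gives
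\[
\Bigl|\cE(u,v)-|\omega|^{2\alpha}\!\int u\bar v\Bigr|^2\le C\cE(v)\int\frac{\{\ell(\omega+\eta\zeta)-|\omega|^{2\alpha}\}^2}{\ell(\omega+\eta\zeta)}|\hat\varphi(\zeta)|^2d\zeta .
\]
The fraction tends to zero uniformly on $|\zeta|\le\eta^{-1/2}$. Elsewhere it is at most $C\eta^{-2\alpha}(1+|\zeta|)^{2\alpha}$, and $\hat\varphi$ decays faster than any power. So the integral tends to zero.

Since $\eta^{2\alpha}|v|^2_{H^\alpha(\cS)}\le C\cE(v)$, Lemma~\ref{le:sample} also gives $\|v\|_{\alpha,\eta}^2\le C\{\|v\|_n^2+\cE(v)\}$ for large $n$. Hence \eqref{eq:normal} forces $\|v\|_n\to0$. The functions $(1+\Lambda)\varphi$ are dense in $L^2(\cS)$, so the lemma holds for $g(t)=(1+t)^{-1}$, at every $\omega\ne0$.

Products and the Weierstrass theorem extend it to all $g$ continuous on $[0,\infty]$. Now let $g$ have jumps. For all but countably many values of $|\omega|$, the closed set of $s$ at which $\Lambda(s,\omega)$ is a jump point has measure zero. For such $\omega$, choose continuous $g_1,g_2$ with $|g-g_1|\le g_2$ and $\int_\cS g_2(\Lambda)^2$ arbitrarily small. The inequality $\|(g-g_1)(A)y\|_n\le\|g_2(A)y\|_n$ completes the proof.
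\end{proof}

\begin{lemma}\label{le:Q}
The projection $Q_k$ has symbol $1\{|\omega|^2>\rho(s)\}$. Moreover, for large $n$,
\begin{equation}\label{eq:jackson}
\|Q_ke_\omega\|_n^2\le C\min(1,|\omega|^{2m}),\qquad
\|Q_ku\|_n\le C\eta^\gamma\|u\|_{H^\gamma(\R^2)}\quad(1<\gamma\le m).
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$, apply \eqref{eq:trace} to $G=A_01\{A_0\le\tau\}$. By \eqref{eq:wave}, the integrand is at most $C\min(1,\tau|\omega|^{-2m})$. The null space of $A_0$ has fixed dimension, so Lemma~\ref{le:symbol} and dominated convergence give
\[
\frac1k\tr1\{A_0\le\tau\}\to\iint1\{\Lambda_0\le\tau\}\frac{ds\,d\omega}{(2\pi)^2}=\frac{\tau^{1/m}}{4\pi}\int_\cS p^{1/m}.
\]
Let $\tau_*$ be the value at which the limit is one, so that $(\tau_*p)^{1/m}=\rho$. For any $\tau_-<\tau_*<\tau_+$ and large $n$,
\[
1\{A_0>\tau_+\}\preceq Q_k\preceq1\{A_0>\tau_-\}\preceq A_0/\tau_- .
\]
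These matrices commute. Letting $\tau_\pm\to\tau_*$ in Lemma~\ref{le:symbol} gives the symbol. The first bound in \eqref{eq:jackson} follows from \eqref{eq:wave}.

For the second, write $u=u_1+u_2$, where $\hat u_1=\hat u\,1\{|\zeta|\le1/\eta\}$. Then
\[
\|Q_ku_1\|_n\le C\eta^m|u_1|_m\le C\eta^\gamma\|u\|_{H^\gamma},\qquad
\|u_2\|_n\le C\|u_2\|_{\gamma,\eta}\le C\eta^\gamma\|u\|_{H^\gamma},
\]
where the bound on $\|u_2\|_n$ uses Lemma~\ref{le:sample}.
\end{proof}

\section{Derivation of the Expansions for Principal Splines}\label{app:spline}

Write $Q=Q_k$. Integration in polar coordinates shows that
\[
J(\gamma)=\iint_{|\omega|^2>\rho(s)}p(s)|\omega|^{-2\gamma-2}\frac{ds\,d\omega}{(2\pi)^2}.
\]

\begin{proof}[Proof of Theorem~\ref{th:spline}(a)]
Let $A$ be $A_x$ or $A_w$. Apply \eqref{eq:trace} with $G=Q$. By \eqref{eq:jackson}, the integrand is at most $C\min(1,|\omega|^{2m})|\omega|^{-2\nu-2}$, which is integrable because $0<\nu<m$. Hence
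\begin{equation}\label{eq:diag}
k^{-1}\|QA^{-1/2}\|_F^2\to J(\nu).
\end{equation}

To handle the square roots we truncate the spectrum. Let $\Pi=1\{\theta^{-1}\le A\le\theta\}$, with $\theta>1$. If $G$ has symbol $g$, then
\begin{equation}\label{eq:trunc}
k^{-1}\tr(G\Pi)\to\iint g\,1\{\theta^{-1}\le\Lambda\le\theta\}\frac{ds\,d\omega}{(2\pi)^2}.
\end{equation}
This follows by applying \eqref{eq:trace} to $\Pi GA\Pi$. Dominated convergence applies because, by \eqref{eq:wave}, $\|\Pi e_\omega\|_n^2/\ell(\omega)\le C\min(\theta,|\omega|^{-2\alpha})$.

Taking $G=QA^{-1}\Pi$ in \eqref{eq:trunc} and subtracting from \eqref{eq:diag}, we obtain
\begin{equation}\label{eq:tail}
\lim_{\theta\to\infty}\lim_{n\to\infty}k^{-1}\|QA^{-1/2}(I-\Pi)\|_F^2=0 .
\end{equation}
Next apply \eqref{eq:trunc} with $\Pi=\Pi_x$ and $G=QA_w^{-1/2}\Pi_wA_x^{-1/2}\Pi_x$, and let $\theta\to\infty$. By \eqref{eq:diag}, \eqref{eq:tail} and the Cauchy--Schwarz inequality, the truncation error vanishes. Therefore
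\[
k^{-1}\tr(A_x^{-1/2}QA_w^{-1/2})\to\iint_{|\omega|^2>\rho}(\Lambda_x\Lambda_w)^{-1/2}\frac{ds\,d\omega}{(2\pi)^2}=J(\bar\nu).
\]

Since $\|A^{-1/2}\Pi\|\le\theta^{1/2}$, \eqref{eq:tail} also gives $\|QA^{-1/2}\|=o(k^{1/2})$. With \eqref{eq:diag}, it follows that $A_x^{-1/2}QA_w^{-1/2}$ and $A_x^{-1/2}QA_x^{-1/2}$ have Frobenius norm $o(k)$. Their quadratic forms in $z$ thus equal their traces up to $o_p(k)$. By \eqref{eq:bias},
\[
\Delta_k=\Delta_*\,\eta^{\nu_w-\nu_x}\,\frac{z'A_x^{-1/2}QA_w^{-1/2}z}{z'A_x^{-1/2}QA_x^{-1/2}z},
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spline}(b)]
We may assume $\phi_x\ne\phi_w$. Put $a=K_x^{1/2}$, $b=K_w^{1/2}$, $D=b-a$ and $\Xi=K_w-K_x$. In the notation of Appendix~\ref{app:any}, $N=a^{-1}D$ and $H=a^{-1}\Xi a^{-1}$. We have
\begin{equation}\label{eq:second}
\frac{\Delta_k}{\Delta_*}-1=\frac{z'aQDz}{z'aQaz},\qquad
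2\E[z'aQDz]=\tr(Q\Xi)-\|QD\|_F^2 .
\end{equation}
By part (a), the denominator is $k\eta^{2\alpha}\{J(\nu)+o_p(1)\}$.

\emph{Step 1: the main term.} The function $k(\ell_w^{-1}-\ell_x^{-1})$ converges to $\alpha(\phi_x^{-2}-\phi_w^{-2})|\omega|^{-2\alpha-2}$, and its absolute value is at most $C|\omega|^{-2\alpha-2}$. Since $\alpha<m$, \eqref{eq:trace}, \eqref{eq:jackson} and dominated convergence give
\[
\tr(Q\Xi)=\eta^{2\alpha}\{\alpha(\phi_x^{-2}-\phi_w^{-2})J(\nu+1)+o(1)\}.
\]

\emph{Step 2: two operator bounds.} By \eqref{eq:K}, $av$ extends to a function with $H^\alpha(\R^2)$ norm at most $C\|v\|_n$. The vector $a^2v$ extends to a function whose Fourier transform is bounded by $f_x\|v\|_n$. That function has $H^\gamma$ norm at most $C\|v\|_n$ whenever $\gamma<2\alpha-1$. Fix $\gamma$ with $\alpha<\gamma<\min(2\alpha-1,m)$. Then \eqref{eq:jackson} gives
\begin{equation}\label{eq:op}
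\|Qa\|\le C\eta^\alpha,\qquad\|Qa^2\|\le C\eta^\gamma .
\end{equation}

\emph{Step 3: a compactness estimate.} Let $P_t=1\{a<t\}$. We show that
\begin{equation}\label{eq:compact}
\lim_{t\to0}\limsup_{n\to\infty}\|P_tN\|_F=0 .
\end{equation}
Since $aD+Db=\Xi$, unit eigenvectors $v_i$ of $a$ and $w_l$ of $b$, with eigenvalues $a_i$ and $b_l$, satisfy $v_i'Dw_l=v_i'\Xi w_l/(a_i+b_l)$. Hence
\[
\|P_tN\|_F\le\|P_ta^{-1}\Xi b^{-1}\|_F\le C\|P_tH\|_F .
\]
By Lemma~\ref{le:T}(ii), $\|P_tH\|_F^2\le\sum_j\min(\|P_tH\|,C/j)^2\le C\|P_tH\|$. By \eqref{eq:F}, $\|P_tH\|\le C\|P_ta^{-1}\mathcal R\|$. It thus suffices to show that $\|P_ta^{-1}u\|_n$ is small, uniformly over the unit ball of $H^{\alpha+1}(\R^2)$.

Let $\kappa$ be the kernel for which $K_x$ has entries $\kappa(s_i,s_l)/n$. Its reproducing kernel Hilbert space on $\cS$ is $H^\alpha(\cS)$, with an equivalent norm, and the ball above is precompact in that space. The functions
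\[
u_\psi=\int_\cS\kappa(\cdot,s)\psi(s)p(s)\,ds,\qquad\psi\in C(\cS),
\]
are dense in it, because a function $u$ orthogonal to all of them satisfies $\int u\psi p=0$ for every $\psi$. Since $\|a^{-1}u\|_n\le C\|u\|_{H^\alpha(\cS)}$, it is enough to treat a single $u_\psi$.

By weak convergence of $\mu_n$, the functions $\int\kappa(\cdot,s)\psi(s)\,d\mu_n(s)$ converge to $u_\psi$ in the kernel norm. Their values at the sites are $a^2\psi$. Hence
\[
\|P_ta^{-1}u_\psi\|_n\le\|P_ta\psi\|_n+o(1)\le t\sup|\psi|+o(1),
\]
which proves \eqref{eq:compact}.

\emph{Step 4: conclusion.} Splitting $D=aP_tN+a(I-P_t)N$ and using \eqref{eq:op}, we get
\[
\|QD\|_F\le\|Qa\|\,\|P_tN\|_F+t^{-1}\|Qa^2\|\,\|N\|_F\le C\eta^\alpha\|P_tN\|_F+Ct^{-1}\eta^\gamma .
\]
So $\|QD\|_F=o(\eta^\alpha)$ by \eqref{eq:compact}. The numerator in \eqref{eq:second} then has mean $\tr(Q\Xi)/2+o(\eta^{2\alpha})$, and variance at most $2\|Qa\|^2\|QD\|_F^2=o(\eta^{4\alpha})$. Step 1 completes the proof.
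\end{proof}

\begin{proof}[Proof of Remark~\ref{re:rate}]
By \eqref{eq:diag}, $\tr(QR_x)\asymp nk^{-\nu}$. By \eqref{eq:op}, applied to each field, $\|QR_xQ\|+\|QR_wQ\|\le Cnk^{-\nu-1}$. Thus $r_Q\ge c_0k$, and $X'QX=\sigma_x^2\tr(QR_x)\{1+o_p(1)\}$. The conditional variance of the estimator is at most $(\sigma_w^2\|QR_wQ\|+\sigma_\epsilon^2)/X'QX$, which is $O_p(k^{-1}+k^\nu/n)$. Theorem~\ref{th:any} controls the bias.
\end{proof}

\section{Derivation of the Finite-Sample Comparisons}\label{app:finite}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
We first allow coincident sites, defining the bias by \eqref{eq:bias}. Place $q$ sites at $(0,0)$, $q$ sites at $(t,0)$, and one site at each of $(0,\pm L)$. Label these four locations $0,1,2,3$. The projections defining $\Delta_{OLS}$ and $\Delta_{adj}$ do not depend on $t$ or $L$. Put $\xi=R_x^{1/2}z$ and $\upsilon=R_w^{1/2}z$.

As $L\to\infty$, both correlation matrices become block diagonal. In the limit, with $\varrho_x=e^{-t/\phi_x}$ and independent standard normal $z_+,z_-,z_2,z_3$,
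\[
\xi_0,\xi_1=\sqrt{\frac{1+\varrho_x}2}\,z_+\pm\sqrt{\frac{1-\varrho_x}2}\,z_-,\qquad\xi_2=z_2,\qquad\xi_3=z_3 .
\]
The same formulas give $\upsilon$, with $\varrho_w=e^{-t/\phi_w}$ in place of $\varrho_x$.

Vectors that are constant at each location form a four-dimensional space. Up to scale, $v_2+v_3-2v_0$ is the only linear functional on it that annihilates the intercept and both coordinates. Therefore, for every $q$,
\[
\frac{\Delta_{adj}}{\delta\sigma_w/\sigma_x}=\frac{\upsilon_2+\upsilon_3-2\upsilon_0}{\xi_2+\xi_3-2\xi_0},
\]
which tends to $1$ almost surely as $t\to0$. For fixed $t$, the two clusters dominate the unadjusted regression as $q\to\infty$, so
\[
\frac{\Delta_{OLS}}{\delta\sigma_w/\sigma_x}\to\frac{\upsilon_0-\upsilon_1}{\xi_0-\xi_1}=\sqrt{\frac{1-\varrho_w}{1-\varrho_x}} .
\]
The right side tends to $(\phi_x/\phi_w)^{1/2}$ as $t\to0$.

Choose $t$ small, then $q$ large, then $L$ large and finite. Finally, perturb the sites slightly to make them distinct. The last two steps are justified by the continuity of the matrix square root, and of the projection orthogonal to a matrix of full column rank.
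\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mean}]
We use \eqref{eq:mean}. If $\phi_x>\phi_w$, Lemma~\ref{le:T}(i) gives $\|T\|<1$. Hence $|\tr(GT)|\le\|T\|\tr G<1$, which proves (a).

In case (b), $T=a^{-1}b$ with $a=K_x^{1/2}$ and $b=K_w^{1/2}$. Lemma~\ref{le:T}(i) gives $b^2\succ a^2$, so $b\succ a$ by operator monotonicity of the square root. The matrix $S$ commutes with $a$, and hence so does $G$. Thus $Ga^{-1}$ is a nonzero positive semidefinite matrix, and
\[
\tr(GT)=\tr(Ga^{-1}b)>\tr(Ga^{-1}a)=1 .\qedhere
\]
\end{proof}

\end{document}
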